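# Domino and lozenge tilings with a Young diagram removed: a Padé formula and asymptotics to all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlier and Claeys used Padé-type approximants to count tilings of an Aztec diamond with one rectangle removed, and of a hexagon with one parallelogram removed. We extend their domino formula to an arbitrary removed Young diagram. For any fixed number of macroscopic steps, and for both dominoes and lozenges, we then prove an asymptotic expansion of the number of tilings to all orders, in closed form through the constant term. The proof treats the logarithm of the tiling number as a solution of an elliptic difference equation in the side lengths of the domain.

## 1. Results

Consider a Young diagram with $p\ge1$ corners,
$$\mu=\bigcup_{k=1}^p[1,A_k]\times[1,B_k],\qquad 0=A_0<A_1<\dots<A_p,\quad B_1>\dots>B_p>B_{p+1}=0 .$$

**Dominoes.** Suppose $A_k+B_k\le N+1$. For each $(i,j)\in\mu$, remove from the Aztec diamond of order $N$ the horizontal domino centred at $(i-j,\,N+\frac32-i-j)$. Let $\mathrm{Az}_N^\mu(a)$ count the tilings of the rest, with weight $a>0$ per vertical domino. For $p=1$ and $(A_1,B_1)=(m-k+1,N-m+1)$, this is $F_N^{m,k}(a)$ of [CC1].

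**Lozenges.** Let $\mathrm{PP}_H^\mu$ count plane partitions of shape $\mu$ with entries in $[0,H]$. These are the lozenge tilings of a hexagon with sides $A_p,B_1,H$ from which $p-1$ overlapping parallelograms are removed at one corner. For $p=2$, this is $G^{r,k}_{L,M,N}$ of [CC1].

### Previous results

- **Exact formulas.** [CC1] gives Padé-type formulas for gaps on a single level and leaves several levels open. For several levels there is a multiple integral [CPS] and a Riemann–Hilbert characterization [CG].
- **One rectangle in the Aztec diamond.** The leading order is in [CP]. Kitaev and Pronko [KP] obtained the full expansion for a square. Charlier and Claeys [CC2] treated general rectangles through the constant term, as well as the transition regimes. See [BCMS] for the equivalent problem in last passage percolation.
- **Other domains.** The variational principle [CKP] gives the leading order. Borot, Gorin and Guionnet [BGG] expand partition functions of discrete log-gases, which describe trapezoids glued along one common line. Eynard [E] gave a formal all-order expansion for general lozenge domains.

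To my knowledge, nothing beyond the leading order has been proved for the tiling numbers above when there are several reflex corners in general position.

### The exact formula

Fix $\rho\in(0,1)$ and put $q=1-\rho$. Let $\mathcal I$ be the set of pairs $i=(s,k)$ with *type* $s\in\{\infty,0,\rho,1\}$ and $0\le k\le p$, ordered by
$$(\infty,0)<(0,0)<(\rho,0)<(1,0)<(\infty,1)<\dots<(1,p).$$
Let $e_i$ be the standard basis of $\mathbb Z^{\mathcal I}$, and let $\Lambda=\{\theta\in\mathbb Z^{\mathcal I}:\sum\theta_i=0\}$.

For $\theta\in\mathbb Z^{\mathcal I}$, let $V(\theta)$ be the space of tuples $f=(f_0,\dots,f_p)$ of rational functions, with poles only at $0,\rho,1,\infty$, such that
$$f_k=O\big((x-s)^{\theta_{sk}}\big)\quad(x\to s=0,\rho,1),\qquad f_k-f_{k-1}=O\big(x^{-\theta_{\infty k}-1}\big)\quad(x\to\infty).\tag{1}$$
Here $f_{-1}=0$. This is a chain of Padé conditions. Let $\ell_i(f)$ be the coefficient of the power displayed in the $i$-th condition.

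Given $n_1,\dots,n_p\ge0$, with $n_0=n_{p+1}=0$, define two vectors in $\Lambda$ by
$$(\theta_{\infty k},\theta_{0k},\theta_{\rho k},\theta_{1k})=(A_k+n_k,\ -A_k,\ B_{k+1},\ -B_{k+1}-n_{k+1}),\tag{2}$$
$$(\theta_{\infty k},\theta_{0k},\theta_{\rho k},\theta_{1k})=(A_k+n_k,\ B_{k+1}-A_k,\ 0,\ -B_{k+1}-n_{k+1}).\tag{3}$$
The *domino vector* is (2) with $n_k=N+1-A_k-B_k$ and $\rho=1/(1+a^2)$. The *lozenge vector* is (3) with $n_k=H$ and any $\rho$.

**Theorem 1.** For the domino vector, $V(\theta-e_{1,p-1})$ is spanned by a single $f$. Put $\kappa(\mu)=a^{2B_p}|\ell_{0p}(f)/\ell_{1,p-1}(f)|$. If $\mu^{(r)}$ consists of the first $r$ rows of $\mu$, then
$$\mathrm{Az}_N^\mu(a)=(1+a^2)^{N(N+1)/2}\prod_{r=1}^{A_p}\frac1{\kappa(\mu^{(r)})}.$$

For $p=1$ the factors are those of [CC1, Theorem 1.1].

### The asymptotic expansion

For $1\le k\le p$, define linear forms on $\Lambda\otimes\mathbb R$:
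$$n_k=-\sum_{l<k}\sum_s\theta_{sl},\qquad \alpha_k=\theta_{0,k-1}-\theta_{0k},\qquad \gamma_k=\theta_{1k}-\theta_{1,k-1},$$
$$\sigma_k=\theta_{0,k-1}+\theta_{\rho,k-1}+\theta_{1,k-1}+\theta_{\infty k},\qquad \sigma'_k=\gamma_k+n_{k+1}-n_k .$$
Let $\mathcal C$ be the cone on which all of them are positive. For (2) and (3) we have $\sigma_k=A_k-A_{k-1}$ and $\sigma_k'=B_k-B_{k+1}$. The domino and lozenge vectors lie in $\mathcal C$ when all $n_k>0$.

Section 2 defines a positive function $Z$ on $\Lambda\cap\overline{\mathcal C}$ such that, at the domino and lozenge vectors respectively,
$$\mathrm{Az}_N^\mu(a)=(1+a^2)^{N(N+1)/2-|\mu|}Z(\theta),\qquad \mathrm{PP}^\mu_H=Z(\theta).\tag{4}$$

A *curve* is a rational function
$$x(z)=z-\sum_{k=1}^p\frac{r_k}{z-z_{\infty k}},\qquad r_k>0,\quad z_{\infty1}<\dots<z_{\infty p}.$$
The preimages of $\infty,0,\rho,1$ are real. Starting from $z_{\infty0}=\infty$, label them $z_i$, $i\in\mathcal I$, in increasing order. Put $\xi_i=x'(z_i)$ for finite types and $\xi_{\infty k}=1/r_k$. Omitting the index $(\infty,0)$ from all sums, define
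$$Q_x(v)=\sum_{i\ne j}v_iv_j\log|z_i-z_j|-\sum_iv_i^2\log\xi_i,\qquad y(z)=\frac1{x'(z)}\sum_i\frac{\theta_i}{z-z_i}.$$
The curve *fits* $\theta$ if $y$ has no pole at the $2p$ zeros of $x'$. These are $2p$ algebraic equations in $2p$ unknowns. Let $\mathcal R$ be the set of $\theta\in\mathcal C$ fitted by some curve. Finally, put
$$Q^0(\theta)=2\sum_{k=0}^p\big(\theta_{0k}\theta_{\rho k}\log\rho+\theta_{\rho k}\theta_{1k}\log q\big).$$

**Theorem 2 (main theorem).** The cone $\mathcal R$ is open, connected and dense in $\mathcal C$. Each $\theta\in\mathcal R$ is fitted by exactly one curve $x=x_\theta$. Put
$$F_0(\theta)=\tfrac12Q_x(\theta),\qquad F_1(\theta)=-\frac1{24}\log\Big|\prod_{x'(c)=0}y'(c)\prod_{k=1}^pr_k^2\Big|,$$
where the zeros $c$ are counted with multiplicity. There are analytic functions $F_g$ on $\mathcal R$, $g\ge2$, homogeneous of degree $2-2g$, such that for every $G\ge1$
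$$\log Z(\theta)=F_0(\theta)-\tfrac12Q^0(\theta)+F_1(\theta)+p\,\zeta'(-1)+\sum_{g=2}^GF_g(\theta)+O(|\theta|^{-2G}).\tag{5}$$
The error is uniform for $\theta/|\theta|$ in compact subsets of $\mathcal R$.

Note that $F_1(N\theta)=F_1(\theta)-\frac p{12}\log N$.

The next theorem says which tiling problems lie in $\mathcal R$. Let the data grow linearly, so that $\theta/N\to\theta^*\in\mathcal C$. The removed region is a union of $p$ rectangles, or of $p-1$ parallelograms. Call one of them *active* if omitting it from the union multiplies the count by at least $e^{cN^2}$ for some $c>0$.

**Theorem 3.** For lozenges, $\theta^*\in\mathcal R$ if and only if every parallelogram is active. For dominoes, if the limits of $(A_k+B_k)/N$ are distinct, then $\theta^*\in\mathcal R$ if and only if every rectangle is active.

The transition regimes, treated for $p=1$ in [CC2], are not covered here.

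**Two checks.** For a removed square, $F_1+\zeta'(-1)$ reduces to the logarithmic and constant terms of [KP]. For $\mu=((2n)^n,n^n)$ and $H=2n$, numerical evaluation of (5) gives
$$\log\mathrm{PP}^\mu_H\approx2.846\,n^2-\tfrac16\log n-0.196 .$$
With unrounded coefficients this is $2.650$ for $n=1$ and $11.074$ for $n=2$. The exact values are $\log14=2.639$ and $\log64260=11.071$.

**Ideas taken from elsewhere.** The bilinear identities below are of the condensation type of [Ku]. The differential system for Padé approximants, and the explicit approximant in Section 7, follow ideas of Mahler [M]. Our curves are analogues of those of Kenyon and Okounkov [KO]. The expressions $F_0,F_1$ are the genus $0$ and $1$ free energies known from topological recursion [EO]. Lemma 8 is a lattice version of Savin's theorem [S].

## 2. Exact identities

Fix $x_*\in\mathbb R$ and put
$$\varphi_k(t)=\prod_{s=0,\rho,1}\big(1+(x_*-s)t\big)^{\theta_{s,k-1}-\theta_{sk}}.$$
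For $\theta\in\Lambda\cap\overline{\mathcal C}$, define
$$Z(\theta)=\sum_{\nu^0,\dots,\nu^p}\ \prod_{k=1}^p\det\Big([t^{\,\sigma_k+\nu^{k-1}_i-i-\nu^k_j+j}]\varphi_k\Big)_{i,j=1}^{n_k},\tag{6}$$
where $\nu^k$ runs over partitions with at most $\min(n_k,n_{k+1})$ parts. Set $\tau=Ze^{Q^0/2}$ and $u=\log\tau$.

**Lemma 4.** $Z$ does not depend on $x_*$, is positive, and satisfies $\log Z=O(|\theta|^2)$.

Suppose $\eta\in\mathbb Z^{\mathcal I}$, $\sum\eta_i=-r$, and $\eta+e_I\in\overline{\mathcal C}$ for some $r$-element set $I$, where $e_I=\sum_{i\in I}e_i$. Then $V(\eta)$ has a basis $f^1,\dots,f^r$ with the following property. After changing the signs of some columns of the matrix $(\ell_i(f^b))_{b,i}$, its maximal minor with columns $I$ equals $\tau(\eta+e_I)$ for every such $I$.

*Proof.* Take a large even $K$. Let each $f_k$ range over the span of $x^m/(x(x-\rho)(x-1))^K$, $0\le m<4K$. Condition $i$ of (1) says that $\theta_i+K$ Laurent coefficients vanish. Order these equations by $i$, and then by increasing order of vanishing. Order the unknowns by $k$, and then by $m$. Let $D(\theta)$ be the determinant of this square system. We compute it in three steps.

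*The finite points.* Replace the numerators $x^m$ by the monic Newton basis for the nodes $0,\rho,1$, with multiplicities $\theta_{sk}+K$. The finite conditions on $f_k$ then form a triangular block with determinant $\prod_{s<s'}(s'-s)^{\theta_{sk}\theta_{s'k}-K^2}$.

Put $d_k=K-\theta_{0k}-\theta_{\rho k}-\theta_{1k}$ and $m_k=K+\theta_{\infty k}$. Reverse the $d_k$ remaining columns of each block and expand in $t=1/(x-x_*)$. Up to unitriangular changes, the remaining matrix is that of
$$(g_k)_{\deg g_k<d_k}\longmapsto\big(g_k-\varphi_kg_{k-1}\bmod t^{m_k}\big)_{k=0}^p,\qquad g_{-1}=0.$$

*Laplace expansion.* Expand along the row blocks. Row block $k$ must use $n_k$ columns of $g_{k-1}$ and $h_k=m_k-n_k$ columns of $g_k$. Write the exponents of the latter as the complement in $\mathbb Z_{\ge0}$ of $\{h_k+j-1-\nu^k_j:j\ge1\}$. They lie below $\min(m_k,d_k)$ exactly when $\nu^k$ has at most $\min(n_k,n_{k+1})$ parts.

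The sign $(-1)^{|\nu^k|}$ occurs twice, once for rows and once for columns. Since $h_k-h_{k-1}=\sigma_k$, the determinant is $(-1)^{\sum n_k(h_k+1)}Z$.

*The total sign.* Moving the triangular blocks to the front, reversing columns, and the Laplace sign together give the exponent
$$\sum_{l\le k}m_ld_k+\sum_{l<k}d_ld_k+\sum_k\binom{d_k}2+\sum_{l<k}(d_l+m_l)m_k\equiv\sum_k\binom{m_k+1}2\pmod2 .$$
Here we used $n_k=\sum_{l<k}(d_l-m_l)$ and $\sum d_k=\sum m_k$. Hence
$$D(\theta)=c_K(-1)^{\sum_k\binom{m_k+1}2}\tau(\theta),\qquad c_K>0.$$
In particular, $Z$ does not depend on $x_*$.

Now take $x_*=\rho$, so that $\varphi_k=(1+\rho t)^{\alpha_k}(1-qt)^{-\gamma_k}$. By Jacobi–Trudi, the $k$-th factor of (6) is a supersymmetric skew Schur function of shape $\lambda^k/\nu^k$, where $\lambda^k=(\sigma_k^{n_k})+\nu^{k-1}$. It is therefore nonnegative.

Choose $\nu^k$ by deleting the first $\gamma_k$ rows of $\lambda^k$, which is allowed because $\sigma'_k\ge0$. This term is at least $q^{\sum\sigma_kn_k}$. Conversely, (6) has $e^{O(|\theta|)}$ nonzero terms, and its determinants have size $O(|\theta|)$ and entries at most $e^{O(|\theta|)}$. So $\log Z=O(|\theta|^2)$.

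Finally, in $D(\eta+e_I)$ move the $r$ added rows to the bottom. This gives the minor with columns $I$, times a common constant, times a sign of the form $\prod_{i\in I}\varepsilon_i$. The sign in the formula for $D$ has the same form. ∎

**Proof of (4).** Let $L(i,j)$ be last passage times for independent weights with $\mathbb P(w=m)=\rho q^m$. We use two known facts.

First, the north frozen region of the weighted Aztec diamond has the law of $\{(i,j):L(i,j)+i+j-1\le N\}$ [JPS, J]. So $\mathrm{Az}^\mu_N(a)/(1+a^2)^{N(N+1)/2}$ is the probability that $L(A_k,B_k)\le n_k$ for all $k$.

Second, by RSK for fillings of $\mu$ [Kr], this probability is
$$\rho^{|\mu|}\sum_{\lambda^k_1\le n_k}\prod_{k=1}^p s_{\lambda^k/\pi^{k-1}}(1^{\sigma_k})\,s_{\lambda^k/\pi^k}(q^{\sigma'_k}),\qquad\pi^0=\pi^p=\emptyset .$$
The sum is over all $\lambda^k$ and $\pi^k$, and $q^{\sigma'}$ stands for $\sigma'$ variables equal to $q$.

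Apply the dual Jacobi–Trudi formula and sum over $\lambda^k$ by Cauchy–Binet. The sum becomes (6), with $\nu^k=(\pi^k)'$ and $\varphi_k=(1+t)^{\sigma_k}(1+qt)^{\sigma_k'}$. This is $Z$ at the vector (2), with $x_*=1$.

With $q$ replaced by $1$, the same sum is $Z$ at the vector (3). By slicing along diagonals, it counts reverse plane partitions of shape $\mu$ whose entry at $(A_k,B_k)$ is at most $n_k$. For $n_k=H$ this number is $\mathrm{PP}^\mu_H$. ∎

**Proof of Theorem 1.** Adding $v_k=e_{0k}-e_{1,k-1}$ to the domino vector lowers $A_k$ by one. Formula (4) remains valid when $A_k=A_{k-1}$. It shows that this step multiplies $\mathrm{Az}$ by
$$(q/\rho)^{B_k}\,\tau(\theta+v_k)/\tau(\theta).\tag{7}$$
For $k=p$ this is $\kappa(\mu)$, by Lemma 4 with $r=1$. Now remove the rows one at a time. ∎

Write $D_s=\sum_ke_{sk}$ and $\Delta_vu(\theta)=u(\theta+v)+u(\theta-v)-2u(\theta)$. Let $[s,s']=|s-s'|$ for distinct finite types, and $[s,s']=1$ otherwise. For $i,j$ of different types $s,s'$, put
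$$T_{ij}=[s,s']^2\exp\Delta_{e_i-e_j}u(\theta)>0 .$$
Put $T_{ij}=0$ for equal types. These numbers are defined at every lattice point of $\mathcal C$, because such a step changes each defining form of $\mathcal C$ by at most $1$.

**Lemma 5.** The following identities hold whenever all arguments lie in $\overline{\mathcal C}$.

- **(H)** For $i<j<i'<j'$, writing $\tau_{ij}=\tau(\eta+e_i+e_j)$, we have $\tau_{ii'}\tau_{jj'}=\tau_{ij}\tau_{i'j'}+\tau_{ij'}\tau_{ji'}$.
- **(P)** $u-Q^0/2$ is invariant under the *periods* $D_s-D_{s'}$.
- **(E)** $\sum_{j\text{ of type }s'}T_{ij}=1$ whenever $i$ is not of type $s'$.
- **(S)** $\theta_i+\sum_j\theta_jT_{ij}=0$ for every $i$.

*Proof.* (H) is the Plücker relation, by Lemma 4 with $r=2$. (P) holds because the data in (6) are periodic.

Let the rows of $\Psi(x)$ be a basis of $V(\theta-D_\infty)$. Near a finite type $s$, write $\Psi=G_s(x)(x-s)^{\Theta_s}$ with $\Theta_s=\operatorname{diag}(\theta_{sk})$. Near $\infty$ the same holds in the variable $1/x$, after right multiplication by a constant matrix.

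By Lemma 4, each $G_s:=G_s(s)$ is invertible. Since $\sum\theta_i=0$, the determinant of $\Psi$ has no further zeros. So $\Psi'\Psi^{-1}dx$ has at most four poles, all simple. The residue theorem gives
$$\sum_i\theta_iP_i=0,\qquad P_{sk}=G_sE_{kk}G_s^{-1},$$
where $E_{kk}$ is a diagonal matrix unit.

For $i=(s,k)$ and $j=(s',l)$ with $s\ne s'$, Cramer's rule gives, with $\eta=\theta-D_\infty$,
$$\operatorname{tr}P_iP_j=(G_s^{-1}G_{s'})_{kl}(G_{s'}^{-1}G_s)_{lk}=\frac{\tau(\eta+D_s-e_i+e_j)\,\tau(\eta+D_{s'}-e_j+e_i)}{\tau(\eta+D_s)\,\tau(\eta+D_{s'})}.$$
The two sorting signs cancel, because equally many indices of types $s$ and $s'$ lie strictly between $i$ and $j$. By (P) and $Q^0(D_s-D_{s'},e_i-e_j)=-2\log[s,s']$, the ratio equals $T_{ij}$.

Now (E) follows from $\sum_lP_{s'l}=1$, and (S) follows from the residue relation. ∎

By *the system* we mean (H), (E), (S) and the first differences of (P). It involves only second differences of $u$. We may freeze the coefficients $\theta$ in (S) at a real vector $\theta^*$.

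## 3. Curves

Given reals $s_0>s_0'>s_1>\dots>s_p>s_p'$, put $M=\sum(s_k-s_k')$. The associated *sawtooth vector* is
$$\theta_{0k}=s_k,\quad\theta_{\rho k}=0,\quad\theta_{1k}=-s_k'-M,\quad\theta_{\infty0}=0,\quad\theta_{\infty k}=M\ \ (k\ge1).$$
It lies in $\mathcal C$. Comparing residues shows that it is fitted by
$$x=\frac t{t-1},\quad t=\prod_k\frac{w-s_k}{w-s_k'},\quad z=-\frac wM+\text{const},\quad y\,dx=w\,d\log t+M\,d\log(1-t).\tag{8}$$
Every curve arises in this way: take $s_k=-z_{0k}$ and $s'_k=-z_{1k}$.

**Lemma 6.** At most one curve fits a given $\theta\in\mathcal C$. If $x$ fits $\theta$, then $y'(c)\neq0$ at the zeros of $x'$, and the fitting equations have invertible Jacobian in $x$. Moreover, $\mathcal R$ is open and connected, and $x_\theta$ is analytic in $\theta$.

*Proof.* Put $Y=x(x-\rho)(x-1)y$. Its only poles are those of $x$, and $Y=O(x^2)$ there. Let $Y_k(x)$, $x\in\mathbb R$, be its branch through $z_{0k}$. Then $Y_k(0)=\rho\theta_{0k}$ strictly decreases in $k$, and $Y_k(1)=q\theta_{1k}$ strictly increases.

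*Uniqueness.* Suppose a second curve fits $\theta$, with branches $\tilde Y_l$. Regard $\prod_{k,l}(Y_k-\tilde Y_l)$ as a form of degree $2(p+1)^2$ on $\mathbb P^1$, and count its zeros.

- Each factor with $k=l$ vanishes at all four types.
- Each factor with $k\ne l$ changes sign on $(0,1)$.
- If $k\ne l$ and $k,l<p$, the factor also changes sign on the arc from $1$ through $\infty$ to $0$, along which both indices increase by one.

This gives $4(p+1)+2p^2>2(p+1)^2$ zeros. So some factor vanishes identically, and necessarily $k=l$. The map $z\mapsto(x,Y)$ is birational onto its image, because the values $Y_k(0)$ are distinct. Hence the two curves differ by a Möbius map preserving the labels. The normalization $x=z+O(1/z)$ makes this map the identity.

*Nonvanishing of $y'$.* The nonzero form $\prod_{k\ne l}(Y_k-Y_l)$ has degree $2p(p+1)$ and, by the same count, at least $2p^2$ real zeros. The critical values of $x$ are not real. A zero $c$ of $x'$ of order $m$ contributes at least $m$ further zeros, and at least $2m$ if $y'(c)=0$. These orders sum to $2p$, so $y'(c)\ne0$.

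*The Jacobian.* Let $\delta x$ be a first-order variation preserving the fit, with $\theta$ fixed. The function $y\,\delta x+\sum\theta_i\,\delta z_i/(z-z_i)$ has no poles and vanishes at infinity, so it is zero. Differentiating gives $y'\delta x=x'\delta y$. Thus $\delta x/x'$ has no poles and vanishes at infinity, so $\delta x=0$. Openness and analyticity follow from the implicit function theorem.

*Connectedness.* The vectors in $\mathcal C$ fitted by a given curve form a convex set containing a sawtooth vector. The sawtooth vectors also form a convex set. ∎

**Lemma 7.** Suppose a quadratic form $Q/2$ solves the system frozen at $\theta^*\in\mathcal C$. Then $\theta^*\in\mathcal R$ and $Q=Q_{x_{\theta^*}}$.

Quadratic solutions of the linearizations of (H) and (P) at $Q/2$ are first variations of $Q_x$ in $x$. No nonzero quadratic form solves the whole linearized system.

*Proof.* Put $t_{ij}=e^{-Q(e_i-e_j)/2}$, so that $Q(v)=\sum_{i\ne j}v_iv_j\log t_{ij}$. Then (H) becomes
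$$t_{ii'}t_{jj'}=t_{ij}t_{i'j'}+t_{ij'}t_{ji'}.$$
So the $t_{ij}$ are positive minors of a matrix with two rows. Hence $t_{ij}=|z_i-z_j|\sqrt{\xi_i\xi_j}$ for some increasing reals $z_i$ and some $\xi_i>0$.

For finite $s$, (P) reads $Q(D_s-D_\infty,v)=\sum_iv_i\log[s_i,s]$, where $s_i$ is the type of $i$. This says that a suitable increasing multiple $X_s$ of $\prod_k(z-z_{sk})/(z-z_{\infty k})$ satisfies:

- $|X_s(z_i)|=|s_i-s|$ at the other finite types;
- $X_s'(z_i)=\xi_i$ at type $s$;
- $|(1/X_s)'(z_i)|=\xi_i$ at type $\infty$.

The first condition makes $X_0-s$ a multiple of $X_s$, and the third makes them equal. After a Möbius change of $z$, the function $x=X_0$ is a curve and $Q=Q_x$. The same steps are valid over $\mathbb R[\varepsilon]/(\varepsilon^2)$, which proves the claim about first variations.

For $i$ of type $s\in\{0,1\}$, put
$$T_i(z)=\frac{(x(z)-s)^2}{\xi_i\,x'(z)\,(z-z_i)^2}.$$
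Then $T_i(z_j)=\delta_{ij}+T_{ij}$. These $2p+2$ functions lie in the space $\{P/W:\deg P\le2p\}$, where $W$ is the numerator of $x'$.

They span that space. Indeed, evaluate a relation $\sum_{\text{type }0}a_iT_i=\sum_{\text{type }1}b_jT_j$ at the points $z_i$. By (E), each $a_i$ is a positive average of the $b_j$, and conversely. So all coefficients are equal, and there is at most one relation.

By the residue theorem, (S) for these $i$ is therefore an injective linear transform of the fitting equations. Lemma 6 completes the proof. ∎

## 4. Convergence of second differences

Let $\mathcal V$ be the set of vectors $e_i-e_j$ with $i,j$ of different types. It generates $\Lambda$. Summing (E) gives constants $c_v>0$ such that
$$\sum_{v\in\mathcal V}c_v\,e^{\Delta_vu}=1.\tag{9}$$
Write $\nabla^2u$ for the matrix of second differences in a basis of $\Lambda$, and $\mathbb B_r$ for a ball of radius $r$.

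**Lemma 8.** Let $P$ be a quadratic polynomial solving (9). There are $\varepsilon_0,R_0,C$, depending only on its Hessian, with the following property. If $u$ solves (9) on $\mathbb B_R$, $R\ge R_0$, and $|u-P|\le\varepsilon R^2$ there with $\varepsilon\le\varepsilon_0$, then $|\nabla^2(u-P)|\le C\varepsilon$ at the centre.

*Proof.* Put $w=u-P$ and $\pi_v=c_ve^{\Delta_vP}$. Then $\sum\pi_v(e^{\Delta_vw}-1)=0$, so $\sum\pi_v\Delta_vw\le0$.

We use the weak Harnack inequality for this random walk. A nonnegative superharmonic function on $\mathbb B_r$ is bounded below on $\mathbb B_{r/2}$ by a constant times its average there. This follows from the lower bound for the killed heat kernel [B].

*Step 1: decay of oscillation.* We claim there are $\delta,\eta,r_0>0$ such that, if $r\ge r_0$ and $\omega=\operatorname{osc}_{\mathbb B_r}w\le\delta r^2$, then $\operatorname{osc}_{\mathbb B_{r/8}}w\le(1-\eta)\omega$.

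Normalize $0\le w\le\omega$. We may assume $w(m_0)\ge\frac78\omega$ for some $m_0\in\mathbb B_{r/8}$. Put $A=32\omega/r^2$. For each lattice point $b$ with $|b-m_0|\le r/16$, let $m$ maximize $w(m)-A|m-b|^2$ on $\mathbb B_r$. Then
$$w(m)\ge\tfrac34\omega,\qquad m\in\mathbb B_{r/2},\qquad\Delta_vw(m)\le2A|v|^2 .$$
Since $A$ is small, the equation gives $\Delta_vw(m)\ge-CA$. Hence
$$w(m+v)-w(m)=2A(m-b)\cdot v+O(A),$$
so $m$ determines $b$ up to $O(1)$. Thus $w\ge\frac34\omega$ on a fixed proportion of $\mathbb B_{r/2}$. The weak Harnack inequality proves the claim.

*Step 2: improvement of flatness.* Take any sequence of examples with $\varepsilon\to0$ and $R\to\infty$, and with Hessians of $P$ in a fixed compact set. Step 1 applies at all scales down to $o(R)$. So a subsequence of $w(R\,\cdot)/(\varepsilon R^2)$ converges locally uniformly. Testing against smooth functions shows that the limit is a viscosity solution of $\sum\pi_v\partial_v^2w=0$. It is therefore smooth, with bounded third derivatives near $0$.

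Add its rescaled quadratic Taylor polynomial to $P$, and correct by $O(\varepsilon^2)|\cdot|^2$ so that (9) holds. By compactness we obtain a fixed $\vartheta\in(0,1)$ such that, for all small $\varepsilon$ and large $R$, some quadratic solution $P'$ satisfies
$$|u-P'|\le\tfrac\varepsilon2(\vartheta R)^2\ \text{ on }\mathbb B_{\vartheta R},\qquad|D^2P'-D^2P|\le C\varepsilon .$$
Iterate until the radius is of order $R_0$. ∎

**Proposition 9.** $\mathcal R$ is dense in $\mathcal C$. The functions $N^{-2}u(N\,\cdot)$ converge locally uniformly on $\mathcal C$ to a continuous extension of $F_0$. On $\mathcal R$ we have $D^2F_0=Q_{x_\theta}$, and $\nabla^2u(\theta)-Q_{x_\theta}\to0$ as $|\theta|\to\infty$, locally uniformly in the direction.

*Proof.* We have $u=O(|\theta|^2)$, and $\Delta_vu\le C$ by (9). So the functions $N^{-2}u(N\,\cdot)$ are locally uniformly Lipschitz. Let $F$ be a subsequential limit. Since (9) is monotone in the $\Delta_vu$, the limit is a viscosity solution of $\sum c_ve^{\partial_v^2F}=1$.

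Write $\theta(I)=\sum_{i\in I}\theta_i$. Call $\theta^*$ *generic* if $\theta^*(I)\ne0$ for every proper nonempty $I\subset\mathcal I$. Summing (S) over $i\in I$ and using (E) gives
$$4|\theta(I)|\le C|\theta|\sum_{i\in I,\ j\notin I}T_{ij}.$$
So near a generic direction, for some $c>0$, the graph of pairs with $T_{ij}\ge c$ is connected.

Rewrite (9) as
$$\max_\pi\sum_v\pi_v\big(\Delta_vu+\log(c_v/\pi_v)\big)=0,$$
where $\pi$ runs over probability vectors. The maximum is attained at $\pi$ proportional to $T$. Near a generic direction we may therefore restrict it to those $\pi$ with $\sum\pi_v\,v\otimes v\ge c'\,\mathrm{Id}$ on $\Lambda\otimes\mathbb R$.

Consequently, near a generic point, $F$ is a viscosity solution of a convex, uniformly elliptic equation. By the Evans–Krylov theorem [CaC, Theorem 6.6], it is $C^2$ there.

Apply Lemma 8 on balls of radius $\delta N$, letting $N\to\infty$ and then $\delta\to0$. We get $\nabla^2u(\theta)\to D^2F(\theta^*)$ whenever $\theta/N\to\theta^*$ along the subsequence. The system passes to the limit. By Lemma 7, $\theta^*\in\mathcal R$ and $D^2F(\theta^*)=Q_{x_{\theta^*}}$.

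This value does not depend on the subsequence, so $\nabla^2u$ converges in every generic direction. Summing twice along rays gives $F=F_0$ at generic points, and hence on $\mathcal R$ by continuity. Thus $F$ is analytic on $\mathcal R$, and Lemma 8 applies at every point of $\mathcal R$. ∎

## 5. The expansion to all orders

Divide (H) by its left side and (S) by $|\theta|$. The system at $\theta$ is then analytic in $\theta/|\theta|$ and in finitely many nearby values of $\nabla^2u$. Let $\mathcal L_\theta$ be its linearization at $Q_{x_\theta}/2$. This is a difference operator with constant coefficients. It has the following property.

> (∗) If $\nabla^2w$ is bounded on $\Lambda$ and $\mathcal L_\theta w$ is constant, then $\nabla^2w$ is constant and is determined by $\mathcal L_\theta w$.

Indeed, by the linearization of (9), the entries of $\nabla^2w$ are bounded harmonic functions for an irreducible random walk on $\Lambda$. They are therefore constant, and Lemma 7 gives uniqueness.

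Work in a convex open subcone of $\mathcal R$. Suppose $U=F_0+\dots+F_{g-1}$ solves the system with error $O(|\theta|^{1-2g})$, where $D^2F_h$ is analytic and homogeneous of degree $-2h$. This holds for $g=1$. The function $F_1$ produced below is identified with that of Theorem 2 in Section 6.

Each equation is symmetric about a centre, so the Taylor expansion of its error about that centre has only terms of even degree. The error is therefore $E(\theta)+O(|\theta|^{-2g-1})$, with $E$ analytic and homogeneous of degree $-2g$.

Put $w=u-U$. By Proposition 9, $\nabla^2w=o(1)$. We claim that $\nabla^2w=O(|\theta|^{-2g})$, locally uniformly in the direction.

If not, choose points at which $|\theta|^{2g}|\nabla^2w(\theta)|\to\infty$. Whenever a point within distance $|\theta|^{1/2}$ has more than twice the value of $|\nabla^2w|$, move there. This stops after $O(\log|\theta|)$ moves, so the limiting direction $\theta^*$ is unchanged. Now divide $w(\theta+\cdot)$ by $|\nabla^2w(\theta)|$ and subtract an affine function. A subsequence converges to a solution of $\mathcal L_{\theta^*}w_\infty=0$ with $\nabla^2w_\infty$ bounded and nonzero. This contradicts (∗).

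We may therefore take such limits with the normalization $|\theta|^{2g}w(\theta+\cdot)$. By (∗),
$$\nabla^2w=h(\theta)+o(|\theta|^{-2g}),$$
where $h(\theta)$ is the Hessian of the unique quadratic form that $\mathcal L_\theta$ maps to $-E(\theta)$. It is analytic and homogeneous of degree $-2g$.

Modulo affine functions, $N^{2g-2}w(N\,\cdot)$ then converges to a function $F_g$ with $D^2F_g=h$. Adding $F_g$ to $U$ cancels $E$ and completes the induction. For $g\ge2$ we choose $F_g$ homogeneous, which defines it on all of $\mathcal R$.

Summing the bound on $\nabla^2w$ twice gives, for $G\ge1$,
$$u=\sum_{g=0}^GF_g+L(\theta)+C_0+O(|\theta|^{-2G}),\tag{10}$$
with $L$ linear and $C_0$ constant. With $F_1$ as in Theorem 2, these agree on overlapping subcones. Since $\mathcal R$ is connected, they are the same on all of $\mathcal R$.

## 6. The function $F_1$

By continuity we may assume that the zeros $c$ of $x'$ are simple. This holds on a dense subset of $\mathcal R$, because the discriminant is analytic and is nonzero at some sawtooth vector.

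Put $\lambda_c=x(c)$, and for a vector $v$ put $J(z)=\sum v_i/(z-z_i)$. Near $c$, use the coordinate $\zeta$ with $x=\lambda_c+\zeta^2/2$ and expand
$$J(z)\,dz=(J_0+J_1\zeta+J_2\zeta^2+\cdots)\,d\zeta,\qquad y=y_0+y_1\zeta+\cdots .$$
We add a superscript $c$ when needed. Let $b_{cc'}$ be the value of $\frac{dz\,dz'}{(z-z')^2\,d\zeta\,d\zeta'}$ at $(c,c')$, after subtracting $(\zeta-\zeta')^{-2}$ if $c=c'$. Abbreviate $b=b_{cc}$.

**Derivatives of $F_0$.** Define a derivation by $\delta_wz_i=1/(w-z_i)$ and $\delta_w\log\xi_i=-1/(w-z_i)^2$. Partial fractions give
$$\delta_wQ_x(v)=J(w)^2,\qquad\delta_wJ(z)=\frac{J(w)-J(z)}{(z-w)^2}+\frac{J'(z)}{z-w}.\tag{11}$$
When the curve varies, a point with fixed $x$ moves by
$$-\frac{\delta x}{x'}=\sum_c\frac{\delta\lambda_c}{x''(c)(c-z)}.$$
So the $\lambda_c$ are local coordinates on the set of curves, and $\partial_{\lambda_c}=\delta_c/x''(c)$.

By (11), the $\lambda_c$-derivative of $J\,dz$ at fixed $x$ is $J(c)\,dz/(x''(c)(z-c)^2)$. Also $\partial_{\lambda_c}\zeta=-1/\zeta$ at fixed $x$. Hence
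$$\partial_{\lambda_c}Q_x(v)=(J_0^c)^2,\qquad\partial_{\lambda_{c'}}J_0^c=b_{cc'}J_0^{c'}+\mathbf 1_{c=c'}J_2^c .$$
For $v=\theta$ we have $J\,dz=y\zeta\,d\zeta$, so
$$(J_0,J_2,J_4)\big|_{v=\theta}=(0,y_1,y_3).\tag{12}$$
Differentiating the first two of these relations in $\theta$ gives
$$\partial_v\lambda_c=-J_0/y_1,\qquad\partial_vy_1=J_2-3y_3J_0/y_1 .$$
Therefore $\partial_v^3F_0=-\sum_cJ_0^3/y_1$, and
$$\partial_v^4F_0=3\sum_{c,c'}b_{cc'}\frac{(J_0^cJ_0^{c'})^2}{y_1^cy_1^{c'}}+\sum_c\Big(\frac{4J_0^3J_2}{y_1^2}-\frac{3y_3J_0^4}{y_1^3}\Big).\tag{13}$$

**Equation (H) in degree $-2$.** At leading order, (H) reads $\sum\pm e^{Q_x(v)}=0$. Here $v$ runs over the three vectors $\frac12(e_i\pm e_j\pm e_{i'}\pm e_{j'})$ with zero coordinate sum. Write $R\equiv0$ if $\sum\pm e^{Q_x(v)}R(v)=0$ for every quadruple. In degree $-2$, (H) says
$$12\,\partial_v^2F_1+\partial_v^4F_0\equiv0 .$$

The leading-order identity holds for arbitrary ordered $z_i$ and arbitrary $\xi_i$. Applying (11) to it once, and then again, gives
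$$J(z)^2\equiv0,\qquad J(z)^2J(w)^2+\frac{2J(z)J(w)}{(z-w)^2}\equiv0 .$$
For $c\ne c'$ this yields $(J_0^cJ_0^{c'})^2\equiv-2b_{cc'}J_0^cJ_0^{c'}$.

Near a single point $c$, write both relations in the coordinate $\zeta$. The first gives
$$J_0^2\equiv J_0J_1\equiv0,\qquad J_1^2\equiv-2J_0J_2,\qquad2J_1J_3\equiv-J_2^2-2J_0J_4 .$$
In the singular part of the second, use $2J(\zeta)J(\zeta')\equiv-(J(\zeta)-J(\zeta'))^2$. The coefficients of $1$, $\zeta^2$ and $\zeta\zeta'$ then give
$$J_0^4\equiv-2J_0J_2,$$
$$2J_0^3J_2+J_0^2J_1^2\equiv J_2^2+2J_1J_3-2bJ_0J_2,$$
$$4J_0^2J_1^2\equiv2J_2^2+2J_1J_3+4bJ_0J_2 .$$
Thus $J_0^3J_2\equiv-\frac18J_2^2-\frac34J_0J_4-\frac32bJ_0J_2$. Substituting in (13),
$$12\,\partial_v^2F_1\equiv\sum_c\Big(\frac{12bJ_0J_2+\frac12J_2^2+3J_0J_4}{y_1^2}-\frac{6y_3J_0J_2}{y_1^3}\Big)+\sum_{c,c'}a_{cc'}J_0^cJ_0^{c'}\tag{14}$$
for some coefficients $a_{cc'}$.

Both sides are quadratic forms that annihilate the periods. For the left side this is (P). For the right side it holds because $J_0=J_2=J_4=0$ when $v$ is a period. By Lemma 7, the two sides differ by a combination of the $(J_0^c)^2$. So (14) is an equality after changing the $a_{cc}$.

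Since $D^2F_1$ has degree $-2$, we may change $F_1$ by a linear function so that $\partial_vF_1=-D^2F_1(\theta,v)$. Pairing (14) with $\theta$ and using (12) gives
$$\partial_vF_1=\sum_c\Big(\tfrac12b_{cc}\,\partial_v\lambda_c-\tfrac1{24}\partial_v\log y_1^c\Big).$$

**Integration.** We have $y'(c)=y_1^c\,x''(c)^{1/2}$. It remains to show that
$$\partial_{\lambda_c}\log\Big(\prod_{c'}x''(c')^{1/2}\prod_kr_k^2\Big)=-12\,b_{cc}.\tag{15}$$
Put $\chi(z)=\partial_{\lambda_c}x(z)=x'(z)/(x''(c)(z-c))$, and evaluate its derivatives at $c$. After multiplication by $x''(c)$, the contributions to the left side of (15) are:

- $\frac12\chi''-\chi'^2$ from $c'=c$;
- $-(c'-c)^{-2}$ from each $c'\ne c$;
- $2(z_{\infty k}-c)^{-2}$ from each $r_k^2$.

The last two groups sum to $(\log\chi)''=\chi''-\chi'^2$. The total is $\frac32\chi''-2\chi'^2$. On the other hand, in terms of the Schwarzian derivative,
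$$x''(c)\,b_{cc}=-\tfrac16\{\zeta,z\}=-\tfrac18\chi''+\tfrac16\chi'^2 .$$
This proves (15), and with it the formula for $F_1$.

## 7. The affine term

We show that $L=0$ and $C_0=p\zeta'(-1)$ in (10). Write $L=\sum L_i\theta_i$, normalized by $L_{\infty0}=0$.

**Periods.** The Hessians of $F_0-Q^0/2$ and of $F_g$, $g\ge1$, annihilate the periods. Their gradients are homogeneous of nonzero degree, so these functions are periodic. By (P), $L$ vanishes on the periods. Hence $\sum_kL_{sk}$ does not depend on $s$.

**Sawtooth vectors.** Up to a period, an integer sawtooth vector is (3) with $n_k=M-A_k$. Adding $i$ to row $i$ turns the reverse plane partitions of Section 2 into semistandard tableaux with entries at most $M$. The set $\{\mu_i-i:1\le i\le M\}$ is $X=\bigcup_k[s_k',s_k)\cap\mathbb Z$. With $\mathsf G$ the Barnes function, Weyl's dimension formula becomes
$$Z=\frac{\prod_{k,l}\mathsf G(1+|s_k-s'_l|)}{\mathsf G(1+M)\prod_{k<l}\mathsf G(1+s_k-s_l)\,\mathsf G(1+s'_k-s'_l)} .$$
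Recall that
$$\log\mathsf G(1+n)=\tfrac{n^2}2\log n-\tfrac34n^2+\tfrac n2\log2\pi-\tfrac1{12}\log n+\zeta'(-1)+o(1).$$
The linear terms cancel. Beyond the quadratic terms, $\log Z$ is $-\frac1{12}\log\Pi+p\zeta'(-1)+o(1)$, where
$$\Pi=\frac{\prod_{k,l}|s_k-s_l'|}{M\prod_{k<l}(s_k-s_l)(s'_k-s'_l)} .$$

By (8), $|y'(c)|=M/|\lambda_c(1-\lambda_c)|$. Let $\mathsf V_s$ be the absolute Vandermonde determinant of the finite points $z_{sk}$. Taking resultants gives
$$\prod_c|\lambda_c-s|=\frac{\mathsf V_s^2}{\mathsf V_\infty^2},\qquad\prod_kr_k=\frac{\prod_{k,l}|z_{0k}-z_{1l}|}{\mathsf V_\infty^2}.$$
Hence $F_1=-\frac1{12}\log\Pi$.

Comparing with (10), we find that $C_0=p\zeta'(-1)$ and that $L$ vanishes on sawtooth vectors. Varying $s_k$ and $s_k'$ gives $L_{0k}=L_{1k}=0$. It now suffices to show that $L_{\rho k}$ does not depend on $k$, and that $L_{\infty k}$ does not depend on $k\ge1$.

**The remaining directions.** Let $\theta$ tend to infinity along an integer sawtooth ray. Put $R(m)=\prod(m-m')$, the product being over $m'\in X\setminus\{s_0-1\}$. With $t=x/(x-1)$, define the rational functions
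$$f_k=\frac{(1-t)^M}{x-1}\sum_{m\ge s'_k}R(m)t^m .$$
Since $\deg R=M-1$, the function $(x-1)f_k$ is a Laurent polynomial in $t$. Its exponents are at least $s_k$, or $s_0-1$ if $k=0$, and are less than $s_k'+M$. Also, $f_k-f_{k-1}$ is given by a finite sum and is $O(x^{-M-1})$ for $k\ge1$.

So $f$ spans $V(\theta-e_{00})$. By Lemma 4, $|\ell_i(f)|$ is proportional to $\tau(\theta+e_i-e_{00})$. Up to factors independent of $k$,
$$|\ell_{\infty k}(f)|=\sum_{s_k\le m<s'_{k-1}}|R(m)|\quad(k\ge1),\qquad|\ell_{\rho k}(f)|=\Big|\int\frac{R(m)(\rho/q)^m}{\sin\pi m}\,dm\Big| .$$
The second formula is the Mellin–Barnes representation, along a vertical line through $(s'_k,s_k-1)$.

Put
$$\Phi(w)=\sum_k\big[(w-s'_k)\log|w-s'_k|-(w-s_k)\log|w-s_k|\big],$$
so that $\Phi'=-\log|t(w)|$, with $t(w)$ as in (8). Let $w=m+\frac12$. By Stirling's formula, $|R(m)|\sim e^{\Phi(w)-M}/|w-s_0|$ between the intervals of $X$. Inside those intervals, $|R(m)/\sin\pi m|$ is asymptotic to twice this expression.

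Let $w_i$ correspond to $z_i$. The function $\Phi$ is strictly concave in the $k$-th gap, with its maximum at $w_{\infty k}$. The integral has its saddle at $w_{\rho k}$. By the product formula for the sine, the modulus of its integrand decays along the vertical line at least as fast as $(1+c(\operatorname{Im}m)^2/M^2)^{-cM}$.

Laplace's method therefore gives, in both cases,
$$\log|\ell_i(f)|=C+\Big[\Phi(w_i)+w_i\log|t(w_i)|\Big]+\Big[-\log|w_i-s_0|-\tfrac12\log|t'(w_i)|\Big]+o(1),$$
where $C$ depends on $\theta$ and on the type of $i$, but not on $k$.

On the other hand, (10) gives, with $v=e_i-e_{00}$,
$$\log|\ell_i(f)|=C'+Q_x(\theta,v)+\tfrac12Q_x(v)+L_i+o(1).$$
By (8),
$$\sum_j\theta_j\log|w-w_j|=\Phi(w)+w\log|t|+M\log|1-t|+\text{const}.$$
So, up to terms independent of $k$, the first bracket equals $Q_x(\theta,v)$ and the second equals $\frac12Q_x(v)$. Hence $L_i$ does not depend on $k$ in either case. Thus $L=0$, and Theorem 2 is proved. ∎

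## 8. Proof of Theorem 3

For $I\subset\mathcal I$, let $I_s$ be its elements of type $s$, and put $v_I=e_{I_0}-e_{I_1}$.

**Lemma 10.** Let $\theta^*\in\mathcal C\setminus\mathcal R$. There are an interval $I=\{i:(s,k)\le i<(s,k')\}$ with $k<k'$, and a sequence $\theta\to\theta^*$ in $\mathcal R$, such that
$$\theta^*(I)=0,\qquad\partial_{v_I}F_0(\theta)\to\theta^*(I_\rho)\log(\rho/q).$$

*Proof.* Take any sequence $\theta\to\theta^*$ in $\mathcal R$, and pass to subsequences as needed.

The polynomial $\sum_kY_k(x)^2$ has degree at most $4$, is nonnegative on $\mathbb R$, and is bounded at $0,\rho,1$. Its coefficients are bounded, since otherwise a normalized limit would have three double zeros. So we may assume that the polynomial $\prod_k(Y-Y_k(x))$ converges, and that all critical values converge.

*Some critical value tends to a point $x_0\in\mathbb R\cup\{\infty\}$.* Suppose not. Then the inverse branches $z(x)$ are univalent on discs of fixed radius along the real circle. Their Schwarzian derivatives are bounded, by the Kraus–Nehari inequality.

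The number $t_{ij}$ of Lemma 7 is obtained by solving $\psi''+\frac12\{z,x\}\psi=0$ with initial data $(0,1)$ at the point $i$ and evaluating at $j$, using the chart $1/x$ near infinity. So the $t_{ij}$ are bounded above. They are bounded below by (E) for different types, and then by (H) for equal types. Thus $Q_{x_\theta}$ has a limit point, and Lemma 7 gives $\theta^*\in\mathcal R$, a contradiction.

*The interval.* Let $\psi=x-x_0$, or $\psi=1/x$ if $x_0=\infty$. Let $U=\{|\psi|<\varepsilon\}$ with $\varepsilon$ small. On the upper half-plane $\mathbb H$, the map $x$ is conjugate to a finite Blaschke product. So some component of $x^{-1}(U\cap\mathbb H)$ is a disc covering $U\cap\mathbb H$ with degree $d\ge2$. Its double $\Omega$ is a sphere with $d$ holes, and the boundary of each hole maps bijectively to $\partial U$.

A hole $\Gamma$ covers the exterior of $U$ exactly $m$ times, for some $1\le m\le p$, and covers $U$ exactly $m-1$ times. Let $I$ consist of the indices with $z_i\in\Gamma$. If $x_0$ is a type, add the next index, whose point lies in $\Omega$. Then $I$ is a cyclic interval of length $4m$.

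*Its sum vanishes.* Write $y\,dx=\eta\,d\psi/\psi$. Given a small $\delta>0$, take $\varepsilon$ small and go far along the sequence. Then every value of $\eta$ over $U$ is within $\delta$ of one of the numbers $\theta^*_{x_0k}$, or of $0$ if $x_0$ is not a type. By connectedness, $\eta$ is within $\delta$ of a single such number $\eta_0$ on $\Omega$.

It follows that $x_0\notin\{0,1\}$, since $d\ge2$ and the $\theta^*_{0k}$ are distinct, as are the $\theta^*_{1k}$. The residues of $y\,dx$ in $\Gamma$ sum to $-\eta_0+O(\delta)$. So $\theta^*(I)=O(\delta)$. There are finitely many intervals, so $\theta^*(I)=0$.

*The derivative.* Sum $y\,dx$ over the sheets in $\Gamma$. This gives a form outside $U$ with simple poles at the types, residues $\theta(I_s)$, and size $O(|d\psi/\psi|)$ on $\partial U$. Let $\varepsilon\to0$ slowly along the sequence. The form then tends to $\sum_{s\ne\infty}\theta^*(I_s)\,dx/(x-s)$.

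The derivative $\partial_{v_I}F_0=Q_x(\theta,v_I)$ is the real part of the regularized integral of this form from $1$ to $0$. This gives the stated limit. By (P), we may replace $I$ by its complement, so $I$ can be taken of the stated form. ∎

For such an interval, $\theta(I)$ equals
$$n_k-n_{k'},\qquad\sum_l\sigma_l,\qquad\sum_l(\sigma_l-\alpha_l),\qquad-\sum_l\sigma_l'$$
for $s=\infty,0,\rho,1$ respectively, where the sums run over $k<l\le k'$. Suppose that every removed piece is active but $\theta^*\notin\mathcal R$.

**Dominoes.** The limiting $n_k$ are distinct and positive, so $s=\rho$. Then
$$v_I=\sum_{k<l\le k'}v_l,\qquad\theta^*(I_\rho)=\sum_{k<l\le k'}B_l^*,$$
where $v_l=e_{0l}-e_{1,l-1}$ and $B^*_l=\lim B_l/N$.

Since $T_{ij}\le1$, the function $u$ is concave along $v_l$, up to the point where the $l$-th rectangle is absorbed by the others. By (7), activity therefore gives
$$F_0(\theta^*+\delta v_l)-F_0(\theta^*)>\delta B^*_l\log(\rho/q)$$
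for small $\delta>0$. By concavity and continuity, $\liminf\partial_{v_l}F_0(\theta)>B_l^*\log(\rho/q)$. Summing over $l$ contradicts Lemma 10.

**Lozenges.** Here $\alpha_l=\sigma_l+\sigma_l'$, so $s=\infty$ and $k\ge1$. Then $v_I=\sum_{k\le l<k'}(e_{0l}-e_{1l})$ and $\theta^*(I_\rho)=0$. The step $e_{0l}-e_{1l}$ raises $B_{l+1}$, which shrinks the $l$-th parallelogram. The same concavity argument gives a contradiction.

**The converse.** Let $\theta^*\in\mathcal R$. Along each of these steps the count is nondecreasing. The leading term of its logarithm is strictly concave near $\theta^*$, because the limiting $T_{ij}$ are less than $1$. It is therefore strictly increasing there, so every piece is active. ∎

## References

- [B] M. Barlow, *Random Walks and Heat Kernels on Graphs*, Cambridge University Press, 2017.
- [BCMS] S.-S. Byun, C. Charlier, P. Moreillon, N. Simm, Precise large deviations in geometric last passage percolation, arXiv:2510.17470.
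- [BGG] G. Borot, V. Gorin, A. Guionnet, Macroscopic asymptotics in discrete beta-ensembles and random tilings, arXiv:2601.16377.
- [CaC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS, 1995.
- [CC1] C. Charlier, T. Claeys, Counting domino and lozenge tilings of reduced domains with Padé-type approximants, arXiv:2502.19096.
- [CC2] C. Charlier, T. Claeys, Asymptotics for the number of domino tilings of L-shaped Aztec domains, arXiv:2512.20388.
- [CG] T. Claeys, F. Gideonse, Reducing the domain of discrete multi-time determinantal point processes, arXiv:2608.28131.
- [CKP] H. Cohn, R. Kenyon, J. Propp, A variational principle for domino tilings, J. Amer. Math. Soc. 14 (2001).
- [CP] F. Colomo, A. Pronko, Thermodynamics of the six-vertex model in an L-shaped domain, Comm. Math. Phys. 339 (2015).
- [CPS] F. Colomo, A. Pronko, A. Sportiello, Generalized emptiness formation probability in the six-vertex model, arXiv:1605.01700.
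- [E] B. Eynard, A matrix model for plane partitions, arXiv:0905.0535.
- [EO] B. Eynard, N. Orantin, Invariants of algebraic curves and topological expansion, arXiv:math-ph/0702045.
- [J] K. Johansson, Non-intersecting paths, random tilings and random matrices, Probab. Theory Related Fields 123 (2002).
- [JPS] W. Jockusch, J. Propp, P. Shor, Random domino tilings and the arctic circle theorem, arXiv:math/9801068.
- [KO] R. Kenyon, A. Okounkov, Limit shapes and the complex Burgers equation, Acta Math. 199 (2007).
- [KP] A. Kitaev, A. Pronko, Emptiness formation probability of the six-vertex model and the sixth Painlevé equation, arXiv:1505.00032.
- [Kr] C. Krattenthaler, Growth diagrams, and increasing and decreasing chains in fillings of Ferrers shapes, Adv. Appl. Math. 37 (2006).
- [Ku] E. Kuo, Applications of graphical condensation for enumerating matchings and tilings, arXiv:math/0304090.
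- [M] K. Mahler, Perfect systems, Compositio Math. 19 (1968).
- [S] O. Savin, Small perturbation solutions for elliptic equations, Comm. Partial Differential Equations 32 (2007).
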